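# Quantum Fisher information and symmetric logarithmic derivative via two anti-commutators: optimal convergence rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The symmetric logarithmic derivative (SLD) can be expanded in nested anti-commutators with the state $\rho$. The best truncations of this expansion give the Krylov bounds on the quantum Fisher information (QFI). We show that adding the anti-commutator with $\rho^2$ improves the exponent of convergence without raising the degree in $\rho$. For a state of rank $r$ under a bounded generator, the worst-case error at order $n\ll r$ is $\Theta(\min\{1,r/(n^2\ln n)\})$ for the Krylov bound and $\Theta(\min\{1,r/n^3\})$ for the new one. The latter rate is optimal among all methods based on traces of the same degree. We also determine the least possible error of a calculation from the moments $\mathrm{Tr}(\rho^aH\rho^bH)$ and $\mathrm{Tr}\rho^a$ of degree at most $t$. For every $t$ and $r$ it is $\Theta(\min\{1,(2r-t)_+/t^3\})$, so degree $2r$ is necessary and sufficient for the exact QFI. The expansion applies to arbitrary parametrizations, including noisy and multiparameter ones.

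## 1. Introduction

The precision with which a parameter $\theta$ can be estimated from a state $\rho$ is limited by the quantum Fisher information [1, 2]. Writing $X=\partial_\theta\rho$, the QFI and the symmetric logarithmic derivative $L$ are given by

$$F=\mathrm{Tr}(\rho L^2),\qquad X=\tfrac12(\rho L+L\rho).\tag{1}$$

The SLD thus provides the precision limit, and its eigenbasis provides a locally optimal measurement.

The usual calculation starts from the eigenbasis of $\rho$. Let $\rho$ have finite dimension $d$, rank $r$ and eigenvalues $p_1\ge\dots\ge p_r>0$, with $p_i=0$ for $i>r$. Positivity of the family of states gives $X_{ij}=0$ for $i,j>r$, and

$$L_{ij}=\frac{2X_{ij}}{p_i+p_j},\qquad F=\sum_{i,j}\frac{2|X_{ij}|^2}{p_i+p_j}.\tag{2}$$

Pairs with $p_i+p_j=0$ are omitted throughout. For large systems the eigenbasis is out of reach, and one looks for expressions involving only products and traces.

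Liu, Chen, Jing and Wang [3] obtained such an expression from the Lyapunov representation [4]. With $\rho^{\mathrm o}=\{\rho,\cdot\}$, it reads

$$L=-2\lim_{s\to\infty}\sum_{n=0}^\infty\frac{(-s)^{n+1}}{(n+1)!}(\rho^{\mathrm o})^nX.\tag{3}$$

They summed this series for states satisfying $\rho^2=\alpha\rho-\beta$. For a general state it has to be truncated.

The same anti-commutators underlie the polynomial bounds of Rath *et al.* [5] and the Krylov bounds $B_n$ of Zhang and Tong [6], which use the best linear combination of the first $n$ terms. Wang and Zhang [7] proved that $B_n$ dominates the bound of [5] of the same degree. They also proved that its relative error is at most $4[(\sqrt\kappa-1)/(\sqrt\kappa+1)]^{2n}$, with $\kappa$ of order $p_1/p_r$, and that it is exact by $n=r(r+1)/2$. Alishahiha *et al.* [8] found algebraic convergence for model spectra of Jacobi type. Since $B_n$ requires traces of degree $2n+1$ in $\rho$, and high degrees are expensive both to measure and to compute [7, 9], the central question is how much accuracy a given degree can provide.

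In this paper we answer this question up to absolute constants. We first derive a polynomial form of the Lyapunov representation whose remainder is controlled by the eigenvalues of $\rho$ rather than by their pairwise sums. It leads to bounds $G_n\ge B_n$ of the same degree, with the error estimates (15) and (16). We then find the optimal error at every degree and rank, Eq. (20), and the worst-case error of the Krylov bounds, Eq. (21). In particular, the order needed for a fixed small error drops from $\sqrt{r/\ln r}$ to $r^{1/3}$. The degree that guarantees the exact QFI drops from $r^2+r+1$ in [7] to the least possible value $2r$.

Several ingredients have earlier sources. Exact solutions of the Lyapunov equation as combinations of $\rho^aX\rho^b$ are classical [10, 11], and Dittmann [12] applied them to the Bures metric of full-rank states. Two-sided Galerkin methods are standard in numerical linear algebra [13, 14]. Combining zeros at outlying eigenvalues with a Chebyshev-type polynomial, and the resulting cube-root dependence on the trace, are known for conjugate gradients [15, 16]. Lower bounds by moment matching are common in statistics [17]. The contribution here is the set of sharp rates for the SLD and QFI, including the separation between one and two anti-commutators.

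Below, $c$, $C$ and $C_0$ denote positive absolute constants, and $\asymp$ means equality up to such constants.

## 2. Polynomial Lyapunov representation

For a real polynomial $f(x,y)=\sum f_{ab}x^ay^b$, write $f[X]=\sum f_{ab}\rho^aX\rho^b$. Its matrix elements are $f(p_i,p_j)X_{ij}$. Take any polynomial

$$q(x)=\prod_{j=1}^N\Big(1-\frac{x}{z_j}\Big),\qquad z_j>0,\quad N\ge1.\tag{4}$$

Since $q(x)$ and $q(-x)$ are coprime, there is a unique pair $u,v$ of degree less than $N$ with $q(-x)u(x)+q(x)v(x)=1$. Uniqueness forces $v(x)=u(-x)$, so

$$q(x)u(-x)+u(x)q(-x)=1.\tag{5}$$

Consequently,

$$R_q(x,y)=q(x)u(y)+u(x)q(y),\qquad f_q(x,y)=\frac{1-R_q(x,y)}{x+y}\tag{6}$$

are symmetric polynomials of total degree at most $2N-1$ and $2N-2$. The operator $L_q=2f_q[X]$ satisfies

$$\tfrac12\{\rho,L_q\}=X-q(\rho)Xu(\rho)-u(\rho)Xq(\rho).\tag{7}$$

If $q(\rho)=0$, this is the classical exact solution. We need an estimate of the remainder when $q(\rho)$ is merely small.

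The function $h(x)=u(-x)/q(-x)$ is analytic in the closed right half-plane and vanishes at infinity. On the imaginary axis, Eq. (5) gives $2\,\mathrm{Re}\,h=|q|^{-2}\in(0,1]$. By the maximum principle, $0\le h(x)\le1/2$ for $x\ge0$. Equation (5) also gives $u(x)=1/q(-x)-q(x)h(x)$, and therefore

$$R_q(x,y)=\frac{q(x)}{q(-y)}+\frac{q(y)}{q(-x)}-q(x)q(y)\,[h(x)+h(y)].\tag{8}$$

Call $q$ *admissible* if $0\le q\le1$ on the spectrum of $\rho$. Since $q(-y)\ge1$ for $y\ge0$, an admissible polynomial satisfies

$$|R_q(x,y)|\le q(x)+\frac{q(y)}{q(-x)}\tag{9}$$

for any two eigenvalues $x,y$. Thus $q$ has to be small only at the eigenvalues. Its values at their sums play no role.

### 2.1. Expanded representation

Define the real linear space

$$\mathcal V_n=\mathrm{span}\big\{(\rho^{\mathrm o})^a\big((\rho^2)^{\mathrm o}\big)^bX:\ a+2b\le n-1\big\}.\tag{10}$$

Symmetric polynomials are generated by $x+y$ and $x^2+y^2$. Hence $\mathcal V_n$ consists of all $f[X]$ with $f$ symmetric and of degree at most $n-1$. Set

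$$G_n=\max_{Y\in\mathcal V_n}\big[2\,\mathrm{Tr}(XY)-\mathrm{Tr}(\rho Y^2)\big]=\mathbf b^{\mathrm T}A^{+}\mathbf b.\tag{11}$$

Here $Y_\mu$ are the operators listed in (10), $b_\mu=\mathrm{Tr}(XY_\mu)$, $A_{\mu\nu}=\frac12\mathrm{Tr}(\rho\{Y_\mu,Y_\nu\})$, and $A^+$ is the pseudoinverse. The maximizer $\sum_\mu(A^+\mathbf b)_\mu Y_\mu$ is the approximate SLD. No knowledge of the spectrum is needed.

The Krylov bound $B_n$ results from keeping only the terms with $b=0$ in (10). Both bounds are built from the traces $\mathrm{Tr}(\rho^aX\rho^bX)$ with $a+b\le2n-1$. The bound $B_n$ uses only their binomial sums $\mathrm{Tr}[X(\rho^{\mathrm o})^aX]$, whereas $G_n$ uses them individually.

The bracket in (11) equals $F-\mathrm{Tr}[\rho(L-Y)^2]$. It follows that $B_n\le G_n\le F$ and

$$F-G_n=\min_{Y\in\mathcal V_n}\mathrm{Tr}[\rho(L-Y)^2]=\min_R\sum_{i,j}\frac{2|X_{ij}|^2}{p_i+p_j}R(p_i,p_j)^2,\tag{12}$$

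where $R$ runs over symmetric polynomials of degree at most $n$ with $R(x,-x)=1$. For $B_n$, the minimum is restricted to $R=P(x+y)$ with $P(0)=1$. Every estimate of $F-G_n$ is therefore also an estimate for the SLD.

If $\rho$ has $\nu$ distinct eigenvalues, Lagrange interpolation in both variables reproduces $1/(x+y)$ at all relevant pairs with total degree at most $2\nu-2$. Thus $G_n=F$ for $n\ge2\nu-1$, and in particular for $n\ge2r+1$.

For lower orders we use the Fejér polynomial

$$\Phi_k(\xi)=\prod_{j=1}^{k-1}\Big(1-\frac{\xi}{\sin^2(j\pi/k)}\Big),\qquad \Phi_k(\sin^2\phi)=\frac{\sin^2k\phi}{k^2\sin^2\phi},\qquad k\ge2.$$

On $[0,1]$ it satisfies $0\le\Phi_k(\xi)\le\min\{1,1/(k^2\xi)\}$. The identity $\sum_j\sin^{-2}(j\pi/k)=(k^2-1)/3$ gives $\Phi_k(-\xi)\ge1+k^2\xi/4$ for $\xi\ge0$. For positive integers $m$ and $s$, put

$$q(x)=\Phi_k(mx)^s\prod_{p_j>1/m}\Big(1-\frac x{p_j}\Big),\qquad \delta=\frac1{mk^2}.\tag{13}$$

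Because $\mathrm{Tr}\rho=1$, fewer than $m$ eigenvalues exceed $1/m$. So $q$ is admissible, and for every eigenvalue $x>0$,

$$\deg q\le m-1+s(k-1),\qquad q(x)\le\min\Big\{1,\frac\delta x\Big\}^s,\qquad q(-x)\ge\Big(1+\frac x{4\delta}\Big)^s.\tag{14}$$

Using $R_q$ in (12) gives the first result. *For every state and every parametrization,*

$$0\le F-G_n\le64\,F\exp\Big(-\tfrac1{10}\sqrt{n^3p_r}\Big).\tag{15}$$

Appendix A gives the choice of parameters and shows that the exponent is sharp up to a constant. A fixed relative accuracy is reached at order $p_r^{-1/3}$. The guarantee of [7], which $G_n$ inherits, requires order $\sqrt{p_1/p_r}$.

### 2.2. Unitary parametrization

Now let $X=i[\rho,H]$, and normalize the generator so that $\|H\|\le1$. Then $0\le F\le4$. In this case the dependence on small eigenvalues disappears. *For every state,*

$$F-G_n\le16\sum_i\min\Big\{p_i,\frac{54}{(n+1)^3}\Big\}\le\frac{864\,r}{(n+1)^3}.\tag{16}$$

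This is also proved in Appendix A. The middle expression covers states that are only approximately of low rank.

The hierarchy also terminates earlier, because only pairs of different eigenvalues matter. If $\lambda_1,\dots,\lambda_\nu$ are the distinct eigenvalues and $\nu\ge2$, then $L=2f[X]$ with

$$f(x,y)=\sum_{i<j}\frac1{\lambda_i+\lambda_j}\prod_{l\ne i,j}\frac{(x-\lambda_l)(y-\lambda_l)}{(\lambda_i-\lambda_l)(\lambda_j-\lambda_l)}.\tag{17}$$

Indeed, exactly one summand survives at each such pair. Hence $G_n=F$ for $n\ge2\nu-3$, and in particular for $n\ge2r-1$.

When only $F$ is wanted, the degree can be lowered further. Equation (2) can be written as

$$F=4\,\mathrm{Tr}(\rho H^2)-8\sum_{i,j}\frac{p_ip_j}{p_i+p_j}|H_{ij}|^2.$$

Replacing $1/(x+y)$ by $f_q$ gives

$$F_q=4\,\mathrm{Tr}(\rho H^2)-8\,\mathrm{Tr}\big(\rho H\rho\,f_q[H]\big),\tag{18}$$

which has degree at most $2\deg q$ in $\rho$. For admissible $q$, Eq. (9) gives $\frac{xy}{x+y}|R_q(x,y)|\le xq(x)+yq(y)$. Therefore

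$$|F-F_q|\le16\,\mathrm{Tr}[\rho\,q(\rho)H^2]\le16\,\mathrm{Tr}[\rho\,q(\rho)].\tag{19}$$

To state optimality, call the numbers

$$\mathrm{Tr}\rho^a\quad(1\le a\le t),\qquad \mathrm{Tr}(\rho^aH\rho^bH)\quad(a,b\ge0,\ 1\le a+b\le t)$$

the *moments of degree $t$*. Let $E(t,r)$ be the least worst-case error with which an arbitrary function of these moments can approximate $F$. The worst case is taken over all dimensions, all states of rank at most $r$, and all $\|H\|\le1$. Our main result is that, *for all integers $t,r\ge1$,*

$$\boxed{\,E(t,r)\asymp\min\Big\{1,\frac{(2r-t)_+}{t^3}\Big\}\,}\tag{20}$$

where $x_+=\max\{x,0\}$. The upper bound is attained by $G_n$ for $t<r$ and by $F_q$ for $t\ge r$. In particular, these moments determine the QFI of all states of rank at most $r$ if and only if $t\ge2r$.

More complicated traces do not improve the cubic law. *For $r\ge C_0t$, the lower bound in (20) remains valid even if one is given the traces of all words in $\rho$ and $H$ with at most $t$ factors $\rho$.* Both statements are proved in Appendix B.

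### 2.3. Comparison with a single anti-commutator

Equations (16) and (20) show that the worst-case error of $G_n$ is of order $\min\{1,r/n^3\}$ when $r\ge2n+1$. The Krylov bounds cannot reach this rate. *For $n\ge2$ and $r\ge C_0n$,*

$$\sup_{\mathrm{rank}\,\rho\le r,\ \|H\|\le1}(F-B_n)\asymp\min\Big\{1,\frac r{n^2\ln n}\Big\}.\tag{21}$$

The proof is in Appendix C. Its lower bound applies to every function of the spectrum and the numbers $\mathrm{Tr}[X(\rho^{\mathrm o})^aX]$ with $a\le2n$. By (12), it also bounds the SLD error of any $n$-term truncation of (3), however the coefficients are chosen.

For individual states the difference can be much larger. For every $n\ge2$, Appendix C gives a pair $(\rho,H)$ with

$$F-B_n\ge c,\qquad F-G_n\le256\,e^{-c\sqrt{n/\ln n}}.\tag{22}$$

## 3. Application

Consider first the class $\rho^2=\alpha\rho-\beta$ of [3], with $\beta>0$. For $q(x)=(x^2-\alpha x+\beta)/\beta$, Eq. (5) is solved by $u(x)=(1-x/\alpha)/2$. Since $\alpha-\rho=\beta\rho^{-1}$, Eqs. (6) and (7) give

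$$L=\frac1\alpha\big(X+\beta\rho^{-1}X\rho^{-1}\big).\tag{23}$$

This requires the quadratic relation only at the given value of $\theta$. If the relation holds along the whole family, differentiating $\alpha-\rho=\beta\rho^{-1}$ recovers the formula of [3],

$$L=\frac1\alpha\big[2X+(\partial_\theta\beta)\rho^{-1}-\partial_\theta\alpha\big].$$

Using $F=\mathrm{Tr}(XL)$ and $\mathrm{Tr}(\rho^{-1}X)=\mathrm{Tr}L$, one then finds

$$F=\frac1{\alpha^2}\Big[2\alpha\,\mathrm{Tr}X^2+(\partial_\theta\beta)^2\,\mathrm{Tr}\rho^{-1}-d\,(\partial_\theta\alpha)(\partial_\theta\beta)\Big].\tag{24}$$

The preprint of [3] has $2d-1$ in place of $d$ here, because it uses $\mathrm{Tr}\rho^2=\alpha-\beta$ rather than $\alpha-d\beta$.

### 3.1. States under depolarizing channel

Let $\rho=\eta\rho_{\mathrm{in}}+(1-\eta)\mathbb 1/d$ with $0\le\eta<1$. If the input has rank $r_{\mathrm{in}}$, then $\rho$ has at most $r_{\mathrm{in}}+1$ distinct eigenvalues. Thus $G_n$ is exact for $n\ge2r_{\mathrm{in}}+1$, in any dimension.

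For an arbitrary input, all eigenvalues of $\rho$ are at least $(1-\eta)/d$. By (15), the relative error is at most $\varepsilon$ as soon as

$$n\ge\Big[\frac{100\,d}{1-\eta}\,\ln^2\frac{64}\varepsilon\Big]^{1/3}.\tag{25}$$

At fixed $\eta$ and $\varepsilon$ this grows as $d^{1/3}$. The condition-number guarantee grows as $d^{1/2}$ for the worst input.

### 3.2. Multiparameter estimation

For several parameters, project each SLD onto the sum of the spaces (10) generated by all the derivatives $\partial_\mu\rho$, using the inner product $\frac12\mathrm{Tr}(\rho\{\cdot,\cdot\})$. Let $\mathcal G_n$ be the Gram matrix of these projections, computed as in (11), and let $\mathcal F$ be the QFI matrix.

For a real vector $v$, the number $v^{\mathrm T}(\mathcal F-\mathcal G_n)v$ is the squared distance from $\sum_\mu v_\mu L_\mu$ to this sum of spaces. The sum contains the space (10) generated by $\sum_\mu v_\mu\partial_\mu\rho$. Equation (15) therefore gives the matrix inequality

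$$\Big(1-64\,e^{-\sqrt{n^3p_r}/10}\Big)\mathcal F\le\mathcal G_n\le\mathcal F,\tag{26}$$

independently of the number of parameters.

## 4. Conclusion

We have shown that expansions in the single anti-commutator $\{\rho,\cdot\}$ have worst-case error of order $r/(n^2\ln n)$. Including $\{\rho^2,\cdot\}$ lowers it to the optimal order $r/n^3$ and gives termination at an order linear in the rank. Equation (20) describes the best attainable error over the whole range of degrees, up to the exact threshold $2r$.

These results concern the truncation error with exact moments. They do not bound the number of measurements, and the sensitivity of (11) and (18) to statistical noise remains to be studied. We have not optimized the constants, so the proved separation in rates is asymptotic, although $G_n\ge B_n$ holds at every order.

## Appendix A. Convergence of the expanded representation

**Derivation of (15).** We may assume $n\le2r$, so that $np_r\le2$. Put $\zeta=\sqrt{48/(np_r)}>1$ and choose

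$$m=\lceil n/4\rceil,\qquad k=\lfloor\zeta\rfloor+1,\qquad s=\lfloor n/(4\zeta)\rfloor.$$

Suppose $s\ge1$. The polynomial (13) has degree at most $n/2$, so $R_q$ is allowed in (12). Moreover, $p_r/\delta\ge12$. Taking $x$ to be the larger of the two eigenvalues in (9), and using (14), we get

$$|R_q|\le12^{-s}+4^{-s}\le2\cdot4^{-s}.$$

Thus $F-G_n\le4\cdot16^{-s}F$, which is also trivially true for $s=0$. Finally,

$$4\cdot16^{-s}\le64\exp\Big(-\frac{\ln2}{\sqrt{48}}\sqrt{n^3p_r}\Big),\qquad \frac{\ln 2}{\sqrt{48}}>\frac1{10}.$$

**Sharpness of the exponent.** Let $0<p\le1/(2n+2)$ and $b=2/(n+1)-2p\ge1/(n+1)$. Take as nonzero eigenvalues the $n+1$ extremal points of the Chebyshev polynomial $T_n$ transplanted to $[p,p+b]$. They sum to one. Their Lagrange polynomials $l_j$ satisfy

$$\Lambda:=\sum_j|l_j(0)|=T_n(1+2p/b)\le e^{2n\sqrt{p/b}}.$$

Let $X$ couple each eigenvector only to one kernel vector, so that the $j$th coupling contributes the fraction $|l_j(0)|/\Lambda$ of $F$. Every $R$ in (12) satisfies $\sum_jl_j(0)R(p_j,0)=1$. The Cauchy–Schwarz inequality gives

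$$1-G_n/F\ge\Lambda^{-2}\ge\exp\big(-4n\sqrt{(n+1)p}\big).$$

**Derivation of (16).** The claim is trivial for $n\le2$. Otherwise choose $s=1$, $k=\lceil(n+1)/3\rceil$ and $m=\lceil(n+1)/6\rceil$. Then $\deg q<(n+1)/2$ and $\delta\le54/(n+1)^3$.

For eigenvalues $x\ge y$ with $x>0$, Eq. (14) bounds both $q(x)$ and $1/q(-x)$ by $\min\{1,\sqrt{\delta/x}\}$. Hence

$$\frac{(x-y)^2}{x+y}R_q(x,y)^2\le xR_q(x,y)^2\le4\min\{x,\delta\}.$$

Since $\sum_j|H_{ij}|^2\le1$, Eq. (12) yields

$$F-G_n\le8\sum_{i,j}\big(\min\{p_i,\delta\}+\min\{p_j,\delta\}\big)|H_{ij}|^2\le16\sum_i\min\{p_i,\delta\}.$$

## Appendix B. Detailed calculation of the optimal error

### B.1. Upper bound

For $t\ge r$, Newton's identities recover the nonzero eigenvalues from the moments, so $q$ may be chosen as a function of them. Put $N=\lfloor t/2\rfloor$. If the actual rank is at most $N$, choose $q$ to vanish at all nonzero eigenvalues. Then (19) gives $F_q=F$. This proves $E(t,r)=0$ for $t\ge2r$.

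Now let $t<2r$. We always have $E\le2$, which settles $t\le7$. For $8\le t<r$, Eq. (16) with $n=\lfloor(t-1)/2\rfloor$ gives an error at most $Cr/t^3\le C(2r-t)/t^3$.

It remains to treat $\max\{8,r\}\le t<2r$ when the actual rank exceeds $N$. Set

$$\Sigma=\sum_{j\le N}\frac1{p_j},\qquad m=k=\lceil N/3\rceil,\qquad \delta=\frac1{mk^2}\le\frac{27}{N^3}.$$

If $\Sigma\ge1/\delta$, take the admissible polynomial $q(x)=\prod_{j\le N}(1-x/p_j)$. Then

$$\mathrm{Tr}[\rho\, q(\rho)]\le\sum_{N<i\le r}p_ie^{-p_i\Sigma}\le\frac{r-N}\Sigma\le(r-N)\delta.$$

If $\Sigma<1/\delta$, take (13) with $s=2$. Its degree is at most $N$, and (14) gives

$$\mathrm{Tr}[\rho\, q(\rho)]\le\delta^2\Sigma+(r-N)\delta\le2(r-N)\delta.$$

In both cases $|F-F_q|\le864(r-N)/N^3$. Since $r-N\le2r-t$, the upper bound in (20) follows.

### B.2. Interpolation weights

For distinct positive nodes $z_1,\dots,z_K$, define

$$z_0=0,\qquad w_0=1,\qquad w_j=-\prod_{i\ge1,\,i\ne j}\Big(1-\frac{z_j}{z_i}\Big)^{-1}.$$

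Lagrange interpolation at zero and partial fractions give

$$\sum_{j=0}^Kw_jz_j^a=0\quad(0\le a<K),\qquad \sum_{j=0}^K\frac{w_j}{x+z_j}=\frac1x\prod_{j=1}^K\frac{z_j}{x+z_j}.\tag{B1}$$

In the rest of this appendix, the nodes are the first $K$ terms of the sequence $1,2,3,4,9,16,\dots$, consisting of the squares together with $2$ and $3$.

Adding larger nodes only increases $|w_j|$, and $\prod_{i\ge1,\,i\ne l}|1-l^2/i^2|=1/2$ for every positive integer $l$. The weight at a square $z$ is therefore at most $12/|(z-2)(z-3)|$ in modulus. The weights at $2$ and $3$ are bounded by convergent products. Also, $z_j\le j^2$ and $\sum_{j\ge1}1/z_j<5/2$. Consequently,

$$\sum_j|w_j|(1+z_j)\le C,\qquad \sum_jz_j\le K^3,\qquad \prod_{j\ge1}\frac{z_j}{x+z_j}\ge e^{-5x/2}\quad(x\ge0).\tag{B2}$$

By (B1), the last product is the Laplace transform of $\chi(\tau)=-\sum_jw_jz_je^{-z_j\tau}$. The Cauchy–Schwarz inequality at $x=1/5$ gives

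$$I:=\sum_{i,j\ge1}w_iw_j\frac{z_iz_j}{z_i+z_j}=\int_0^\infty\chi(\tau)^2\,d\tau\ge\frac2{5e}.\tag{B3}$$

### B.3. Lower bound

Let $t<2r$ and $K=\lfloor t/2\rfloor+1\le r$. Let $\ell$ be the largest power of two with $K+2\ell-2\le r$. Then $\ell\ge(2r-t)/8$. The positive and the negative weights have the same total modulus $W$, with $1\le W\le C$.

Partition $[0,\ell]$ into intervals $J_j$ of length $\ell|w_j|/W$, indexed by the positive weights. Make a second such partition for the negative weights. For $a=1,\dots,\ell$, let $\omega_{ja}$ be the length of $J_j\cap[a-1,a]$. Introduce an orthonormal basis vector $|j,a\rangle$ whenever $\omega_{ja}>0$, and set

$$\rho=\frac1Z\sum_{j,a}z_j|j,a\rangle\langle j,a|,\qquad |v_a^\pm\rangle=\sum_{j:\,\pm w_j>0}\sqrt{\omega_{ja}}\,|j,a\rangle,$$

where $Z$ normalizes the trace. The $2\ell$ vectors $|v_a^\pm\rangle$ are orthonormal.

Counting subdivision points shows that there are at most $2\ell+K-1$ basis vectors. At least one belongs to $z_0=0$, so the rank is at most $r$. The node $z_j$ occurs at most $\ell|w_j|/W+2$ times, so (B2) gives $Z\le C(\ell+K^3)$.

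Let $S$ be the normalized Sylvester–Hadamard matrix of order $\ell$. It is symmetric and orthogonal, with $S_{ab}^2=1/\ell$. Define two generators of norm one:

$$H=\sum_{a,b}S_{ab}\big(|v_a^+\rangle\langle v_b^+|+|v_a^-\rangle\langle v_b^-|\big),\qquad H'=\sum_{a,b}S_{ab}\big(|v_a^+\rangle\langle v_b^-|+|v_a^-\rangle\langle v_b^+|\big).$$

They satisfy

$$\sum_{a,b}\Big(|\langle i,a|H|j,b\rangle|^2-|\langle i,a|H'|j,b\rangle|^2\Big)=\frac{\ell\,w_iw_j}{W^2}.$$

In any moment $\mathrm{Tr}(\rho^aH\rho^bH)$ with $a+b\le t\le2K-1$, one exponent is below $K$. By (B1), the two generators therefore give the same moments. Their QFIs differ by

$$F'-F=\frac{8\ell I}{W^2Z}\ge\frac{c\,\ell}{\ell+K^3}.$$

Any function of the moments errs by at least half this difference for one of the two generators. This completes the proof of (20).

### B.4. Traces of arbitrary words

We use the following consequence of Markov's moment theorem [18]. If $g$ is a measurable function from a compact interval to $[0,1]$, then some union of at most $t$ subintervals has an indicator function with the same moments of orders $0,\dots,t-1$ as $g$.

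Take $K=t+1$, a real number $\ell\ge8$, and the step function $\varphi(x)=\ell\sum_{z_j\le x}w_j$. It vanishes outside $[0,z_K]$. Apply the theorem to its fractional part, and let $\psi$ be $\lfloor\varphi\rfloor$ plus the resulting indicator. Then $\psi$ is integer-valued, $|\psi-\varphi|\le1$, and the two functions have the same moments up to order $t-1$.

Let $S_+$ and $S_-$ be the multisets of upward and downward jump positions of $\psi$, counted according to jump size. For smooth $P$,

$$\sum_{x\in S_+}P(x)-\sum_{x\in S_-}P(x)=\ell\sum_jw_jP(z_j)-\int_0^{z_K}(\psi-\varphi)P'\,dx.\tag{B4}$$

The right side vanishes for polynomials of degree at most $t$. In particular, both multisets have the same size and the same value of $Z=\sum_x(2x+1)$.

The jump of $\lfloor\varphi\rfloor$ at $z_j$ has size at most $\ell|w_j|+1$, and the indicator has at most $2t$ jumps. By (B2), $|S_\pm|\le C(\ell+t)$ and $Z\le C(\ell+t^3)$. Define

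$$\rho_\pm=\frac1Z\bigoplus_{x\in S_\pm}\begin{pmatrix}x+1&0\\0&x\end{pmatrix},\qquad H=\bigoplus\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

On each block, the trace of a word with at most $t$ factors $\rho$ is a fixed polynomial in $x$ of degree at most $t$. All such traces therefore agree for $\rho_+$ and $\rho_-$.

On the other hand, $F_\pm=(4/Z)\sum_{x\in S_\pm}(2x+1)^{-1}$. For $P(x)=(2x+1)^{-1}$, the integral in (B4) has modulus at most one, while (B1) and (B2) give $\sum_jw_jP(z_j)\ge e^{-5/4}>1/4$. Hence

$$F_+-F_-\ge\frac4Z\Big(\frac\ell4-1\Big)\ge\frac{c\,\ell}{\ell+t^3}.$$

For $r\ge C_0t$, we can take $\ell$ to be a small constant multiple of $r$ while keeping both ranks at most $r$. This proves the last statement of Section 2.2.

## Appendix C. Detailed calculation for a single anti-commutator

### C.1. Upper bound

The sum of $|H_{ij}|^2$ over pairs with $p_i+p_j>0$ is at most $2r$. So any polynomial $P$ of degree at most $n$ with $P(0)=1$ gives

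$$F-B_n\le4r\max_{z=p_i+p_j}zP(z)^2.$$

We may assume $k=\lfloor n/3\rfloor\ge2$. Put $\sigma=16/\ln k$ and

$$P(z)=\Phi_k\Big(\frac z{2\sigma}\Big)\prod_{p_i>\sigma}\Bigg[\Big(1-\frac z{p_i}\Big)^{\lceil kp_i\rceil}\prod_{p_j>k^{-1/2}}\Big(1-\frac z{p_i+p_j}\Big)\Bigg].$$

The brackets contain at most $k+(1+\sqrt k)/\sigma\le2k$ linear factors in total, so $\deg P\le n$. For $0\le z\le2\sigma$, each of these factors has modulus at most one. Thus $zP(z)^2\le2\sigma/k^2$ in this range.

Now let $z=p_i+p_j>2\sigma$ with $p_i\ge p_j$, and put $\tau=p_i/\sigma>1$. If $p_j>k^{-1/2}$, then $P(z)=0$. Otherwise $|1-z/p_i|=p_j/p_i\le k^{-1/4}$, and so

$$|1-z/p_i|^{\lceil kp_i\rceil}\le e^{-4k\tau}.$$

The identity $\prod_{j=1}^{k-1}\sin^2(j\pi/k)=k^2/4^{k-1}$ gives $|\Phi_k(z/2\sigma)|\le(4\tau)^k$. Each remaining linear factor has modulus at most $2\tau$. Together these contribute at most $(16\tau^3)^k\le e^{3k\tau}$. Therefore $|P(z)|\le e^{-k}$, and again $zP(z)^2\le2\sigma/k^2$.

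We conclude that $F-B_n\le128\,r/(k^2\ln k)$. With $F\le4$, this is the upper bound in (21).

### C.2. Clustered nodes

For the lower bound, we realize interpolation nodes as sums of two eigenvalues. Grouping the nodes into tight clusters lets many of them share one large eigenvalue, which keeps the trace small.

Let $K=\max\{2n,K_0\}$, with $K_0$ a large absolute constant, and put

$$m_j=\Big\lfloor\frac{j^2}{32K\ln K}\Big\rfloor.$$

Starting from $1$, divide $\{1,\dots,K\}$ into consecutive blocks $\{a,\dots,b\}$ with $b=\min\{a+m_a,K\}$. For $j$ in such a block, define $y_j=b^2-b+j$. These are strictly increasing integers in $[1,K^2]$, with $y_1=1$ and

$$j^2\le y_j\le(j+m_j)^2.\tag{C1}$$

Every block except possibly the last has more than $a^2/(32K\ln K)$ elements, and $b\le2a$. Summing over the blocks gives

$$\sum_{\text{blocks}}b^2\le128K^2\ln K+K^2.\tag{C2}$$

We next bound $\Pi_j=\prod_{i\ne j}|1-y_j/y_i|$ from below. For the unperturbed squares and $1\le j\le K$,

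$$U_j=\prod_{j<i\le K}\Big(1-\frac{j^2}{i^2}\Big)=\frac{(K-j)!\,(K+j)!}{K!^2\binom{2j}j},\qquad V_j=\prod_{i<j}\Big(\frac{j^2}{i^2}-1\Big)=\frac12\binom{2j}j.$$

Put $U_j=1$ for $j>K$. These formulas give $U_{j+1}\ge U_j/4$ for all $j$, and, for $j\le K$,

$$U_jV_j=\frac12\prod_{i=1}^j\frac{K+i}{K-j+i}\ge\frac12e^{j^2/(2K)}\ge\frac12K^{16m_j}.$$

Write $m=m_j$ and split $\Pi_j$ into three parts.

- By (C1), the factors with $i>j+m$ have product at least $U_{j+m}\ge4^{-m}U_j$.
- For $i<j-m$, the factor is at least $j^2/(i+m)^2-1$. This accounts for all but at most $m$ factors of $V_j$, each of which is at most $K^2$. The product is therefore at least $K^{-2m}V_j$.
- There are at most $2m$ other factors. Each is at least $K^{-2}$, since the nodes are distinct integers not exceeding $K^2$.

Hence $\Pi_j\ge K^{-8m}U_jV_j\ge\frac12K^{8m}$.

Now adjoin the nodes $2$ and $3$ as two more one-element blocks. Let $w(z)$ be the weights of (B1) for these $K+2$ positive nodes. The bound on $\Pi_j$, together with (C1), gives

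$$|w(y_j)|\le CK^{-8m_j}y_j^{-2},\qquad |w(2)|+|w(3)|\le C,\qquad \sum_z|w(z)|\le C.\tag{C3}$$

### C.3. Lower bound

Fix $0<\ell\le K^2\ln K$. For a block with smallest node $\gamma$, form a star of orthonormal vectors. Its centre has unnormalized eigenvalue $\gamma$. For each node $z$ of the block, it has one leaf with unnormalized eigenvalue $z-\gamma$. Couple that leaf to the centre with a real matrix element $g_z$, where

$$g_z^2=\frac{\ell\,|w(z)|\,z}{(2\gamma-z)^2}\le\frac{9\ell\,|w(z)|}z.$$

The inequality follows from $z-\gamma\le\gamma/2$. Take $\lceil\sum_zg_z^2\rceil$ copies of the star, and divide the squared couplings by this number. The direct sum over all copies and blocks has a coupling matrix of norm at most one.

In a block with more than one node, every $m_j$ is at least one. By (C3), such a block needs only one copy when $K_0$ is large. A one-element block $\{z\}$ needs at most $1+9\ell|w(z)|/z$ copies, and its leaves have eigenvalue zero. The eigenvalues of all leaves sum to at most $K^2$. By (C2) and (C3), the rank and the unnormalized trace $Z$ satisfy

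$$\mathrm{rank}\,\rho\le K+2+C\ell,\qquad Z\le CK^2\ln K.\tag{C4}$$

Normalize the state by $Z$. Let $H_\pm$ retain only the couplings with $\pm w(z)>0$, so that $\|H_\pm\|\le1$, and put $X_\pm=i[\rho,H_\pm]$. Then

$$\mathrm{Tr}[X_\pm(\rho^{\mathrm o})^aX_\pm]=\frac{2\ell}{Z^{a+2}}\sum_{\pm w(z)>0}|w(z)|\,z^{a+1},\qquad F_\pm=\frac{4\ell}Z\sum_{\pm w(z)>0}|w(z)|,$$

where the sums run over positive nodes. By (B1), the first expression is the same for both signs when $0\le a\le K$. Thus both generators give the same $B_n$.

The weights of the positive nodes sum to $-1$. Since $B_n\le F_+$, we obtain

$$F_--B_n\ge F_--F_+=\frac{4\ell}Z\ge\frac{c\,\ell}{K^2\ln K}.$$

For $r\ge C_0n$, the choice $\ell=\min\{cr,K^2\ln K\}$ with a small constant $c$ keeps the rank at most $r$. This proves the lower bound in (21).

Finally, take $\ell=K^2\ln K$, so that $F_--B_n\ge c$. All unnormalized eigenvalues are integers, so the smallest nonzero eigenvalue of $\rho$ is at least $1/Z\ge c/(n^2\ln n)$. Equation (15) now gives (22).
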